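# THE RATE OF CONVERGENCE IN THE UNIFORM FUNCTIONAL LAW OF THE LOGARITHM

Claude

*Autonomous unpublished manuscript*

We determine the almost sure order of the Hausdorff distance between the cloud of normalized local empirical processes and its limit set, for index classes of Vapnik–Červonenkis type in any dimension. The order is the sum of a Gaussian term, given by a small ball function, and a Poisson term. For larger bandwidths we find an asymptotic equivalent, and for the increments of the uniform empirical process we identify its constant. The equivalent rests on a theorem valid for every infinite-dimensional Gaussian measure: asymptotically, a Gaussian sample overshoots its limit ball by no more than it fails to cover it.

**1. Introduction.** Let $Z,Z_1,Z_2,\dots$ be independent random vectors in $\mathbb R^d$ with common density $f$, let $\mathcal G$ be a bounded class of functions supported in a cube, and let $h_n\downarrow0$. Put $\lambda_n=\sqrt{2\log(1/h_n)}$ and

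$$L_n(z,g)=\frac{1}{\lambda_n\sqrt{nh_nf(z)}}\sum_{i=1}^n\{g(h_n^{-1/d}(z-Z_i))-Eg(h_n^{-1/d}(z-Z))\}.$$

The maximal deviations of kernel density estimators and the oscillation moduli of Stute (1982, 1984) are functionals of the cloud $\{L_n(z,\cdot):z\in J\}$, where $J$ is compact. Extending Deheuvels and Mason (1992), Mason (2004) showed that this cloud converges almost surely to

$$\mathcal S_0=\Big\{g\mapsto\int g\xi:\ \int\xi^2\le1\Big\}.$$

Write $\|\cdot\|$ for the supremum norm over $\mathcal G$. The two halves of his uniform functional law of the logarithm (UFLL) say that

$$\Delta_n^+=\sup_{z\in J}\inf_{\vartheta\in\mathcal S_0}\|L_n(z,\cdot)-\vartheta\|\quad\text{and}\quad\Delta_n^-=\sup_{\vartheta\in\mathcal S_0}\inf_{z\in J}\|L_n(z,\cdot)-\vartheta\|$$

tend to zero. The Hausdorff distance $\Delta_n=\max(\Delta_n^+,\Delta_n^-)$ bounds the error in every limit derived from the UFLL through a Lipschitz functional. We ask how large it is.

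For Brownian motion, Grill (1992) and Talagrand (1992) found the order $(\log\log n)^{-2/3}$ of clustering in Strassen's law. Other Gaussian measures were treated by Goodman and Kuelbs (1991), Talagrand (1993) and Kuelbs, Li and Talagrand (1994). Gorn and Lifshits (1999) and Berthet and Lifshits (2002) computed the speed at which individual boundary points of Strassen's set are approached. Berthet (1997, 2005) transferred such estimates to the increments of the uniform empirical process, obtaining in particular $\Delta_n^+=O((\log(1/h_n))^{-2/3})$; see also Varron (2012). These transfers rely on the one-dimensional Komlós–Major–Tusnády (KMT) approximation. For classes of functions on $\mathbb R^d$, Varron (2008) made the UFLL uniform in the bandwidth, but we know of no sharp rate.

We prove that, under mild conditions,

$$\Delta_n\asymp\frac{m(\lambda_n)}{\log(1/h_n)}+\sqrt{\frac{\log(1/h_n)}{nh_n}}\qquad\text{a.s.},\tag{1.1}$$

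where $m$ is defined by the small ball probabilities of white noise indexed by $\mathcal G$. No regularity of these probabilities is assumed, and $nh_n/\log(1/h_n)$ may tend to infinity arbitrarily slowly. The proof of (1.1) uses no strong approximation. We draw on the following tools.

1. The functional Santaló inequality [Lehec (2009)], whose use in Gaussian concentration is explained by Fathi (2018).
2. Duality of metric entropy [Artstein, Milman and Szarek (2004)] and its link with small balls [Kuelbs and Li (1993)].
3. Maurey's empirical method [Pisier (1981)] and interpolation of smoothed maxima [Chatterjee (2005) and Chernozhukov, Chetverikov and Kato (2014)].
4. Poissonization and blocking, as in Deheuvels and Mason (1992) and Mason (2004).

Section 2 states the results, Section 3 gives examples and Section 4 contains the proofs.

**2. Main results.** We begin with the Gaussian quantities. Let $X$ be a centered Gaussian element of a separable Banach space $(B,\|\cdot\|)$. Suppose that its reproducing kernel Hilbert space $(H,|\cdot|)$ is infinite dimensional. Let $K$ be the unit ball of $H$, and set

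$$\sigma=\sup_{b\in K}\|b\|,\qquad\varphi(r)=-\log P\{\|X\|\le r\}.$$

The function $\varphi$ decreases continuously from $\infty$ to $0$. Define $m=m(\lambda)$ and $\rho=\rho(\lambda)$ by

$$m=\varphi(\rho)=\lambda\rho/\sigma.\tag{2.1}$$

Define also the *clustering radius* and the *covering radius*

$$r^+(\lambda)=\inf\{r\ge0:P\{\operatorname{dist}(X,\lambda K)>r\}\le e^{-\lambda^2/2}\},$$

$$r^-(\lambda)=\inf\{r\ge0:P\{\|X-\lambda\vartheta\|\le r\}\ge e^{-\lambda^2/2}\text{ for all }\vartheta\in K\}.$$

Now let $\mathcal G$ consist of Borel functions that are bounded by $1$ and vanish outside a cube $I$ of volume $1$. Suppose that its span in $L_2(I)$ is infinite dimensional. We use the following conditions, with some $0<\alpha\le1$.

(G) $\int[g(x)-g(ax+w)]^2dx\le C(|w|+a-1)^\alpha$ for $g\in\mathcal G$, $|w|\le1$ and $1\le a\le2$.

(F) The classes $\mathcal G$ and $\mathcal F=\{g(z-a\,\cdot):g\in\mathcal G,\ z\in\mathbb R^d,\ a\ge1\}$ are pointwise measurable. For every probability $Q$ and $0<\varepsilon<1$, the class $\mathcal F$ is covered by $C\varepsilon^{-\nu}$ balls of $L_2(Q)$-radius $\varepsilon$.

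(D) The set $J$ is compact with nonempty interior, and $f$ is positive and $\alpha$-Hölder on a neighborhood of $J$.

(H) $h_n\downarrow0$, $nh_n\uparrow\infty$, $nh_n/\log(1/h_n)\to\infty$ and $\log(1/h_n)/\log\log n\to\infty$.

These are the hypotheses of Mason (2004), with Hölder moduli in place of continuity in (G) and (D). By (F), white noise indexed by $\mathcal G$ is a Gaussian element $X$ of the space of $L_2$-uniformly continuous functions on $\mathcal G$, and $K=\mathcal S_0$. In Theorems 1 and 2, the functions $m$ and $r^\pm$ refer to this $X$.

THEOREM 1. *Assume* (G), (F), (D) *and* (H), *and put* $\mu_n=m(\lambda_n)+\lambda_n^3/\sqrt{nh_n}$. *With probability* 1:

(a) $\lambda_n^2\Delta_n=O(\mu_n+\log\log n)$;

(b) *if* $\mu_n/\log\log n\to\infty$ *and* $\int g^3\ne0$ *for some* $g\in\mathcal G$, *then*

$$0<\liminf_{n\to\infty}\frac{\lambda_n^2\Delta_n}{\mu_n}\le\limsup_{n\to\infty}\frac{\lambda_n^2\Delta_n}{\mu_n}<\infty.$$

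REMARK 1. We always have $m(\lambda)=o(\lambda)$ and $m(\lambda)/\log\lambda\to\infty$. Hence (a) contains the UFLL under our hypotheses. Moreover, $m(\lambda_n)/\log\log n\to\infty$ whenever $h_n\le\exp(-(\log n)^c)$ for some $c>0$. The third moment condition holds for every class of indicators.

THEOREM 2. *Assume* (G), (F), (D) *and* (H). *Suppose that* $m(\lambda_n)/\log\log n\to\infty$ *and that* $nh_n/\lambda_n^A\to\infty$ *for every* $A$. *Then, with probability* 1,

$$\Delta_n^+\sim r^+(\lambda_n)/\lambda_n\qquad\text{and}\qquad\Delta_n\sim\Delta_n^-\sim r^-(\lambda_n)/\lambda_n.$$

Both bandwidth assumptions hold for $h_n=n^{-a}$, $0<a<1$. The next theorem evaluates the two radii.

THEOREM 3. *There is an absolute constant* $c>0$ *such that, for every* $X$ *as in* (2.1), *as* $\lambda\to\infty$,

$$\rho\le r^-\le(2+o(1))\rho\qquad\text{and}\qquad(c-o(1))\rho\le r^+\le(1+o(1))r^-.$$

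REMARK 2. Let $X_1,X_2,\dots$ be independent copies of $X$. Lemma 2 below and the Borel–Cantelli lemmas give

$$\limsup_{n\to\infty}\frac{\operatorname{dist}(X_n,\sqrt{2\log n}\,K)}{r^+(\sqrt{2\log n})}=1\qquad\text{a.s.}$$

Thus the small ball function determines the order of clustering for every infinite-dimensional Gaussian measure. For regularly behaved small ball functions, the order of $r^+$ should be credited to the estimates of Talagrand (1993). The order of $r^-$ follows from standard shift inequalities. The absence of regularity assumptions, and the inequality $r^+\le(1+o(1))r^-$, appear to be new.

That inequality reduces the Hausdorff distance to shifted small balls, and so makes a constant computable. Let $\ell(v)$ be the lowest Dirichlet eigenvalue of $-\frac12\frac{d^2}{dx^2}-vx$ on $[-1,1]$, and put

$$\beta=\sup\Big\{\Big(\int_0^1\Big(\int_t^1v\Big)^2dt\Big)^{1/2}:v\in C[0,1],\ \int_0^1\ell(v(t))\,dt>0\Big\}.$$

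The eigenvalue functional comes from the analysis of single target functions by Gorn and Lifshits (1999).

COROLLARY 1. *Let* $G_n$ *be the uniform empirical distribution function on* $[0,1]$. *Let* $\Delta_n$ *be the Hausdorff distance between Strassen's set and the set of functions*

$$s\mapsto\lambda_n^{-1}\sqrt{n/h_n}\,\{G_n(t+h_ns)-G_n(t)-h_ns\},\quad0\le s\le1,$$

*with* $0\le t\le1-h_n$. *Assume* (H), $nh_n/(\log(1/h_n))^{7/3}\to\infty$ *and* $\log(1/h_n)/(\log\log n)^3\to\infty$. *Then*

$$\lim_{n\to\infty}(\log(1/h_n))^{2/3}\Delta_n=(\beta/4)^{1/3}\qquad\text{a.s.}$$

REMARK 3. By Theorem 1(b), the exponent $7/3$ cannot be lowered. We do not claim that the bandwidth condition of Theorem 2 is optimal, and we prove no lower bound matching the term $\log\log n$ in Theorem 1(a).

**3. Examples.** If $\varphi(r)\asymp r^{-a}(\log(1/r))^b$ with $a>0$, then (2.1) gives $m(\lambda)\asymp\lambda^{a/(1+a)}(\log\lambda)^{b/(1+a)}$.

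EXAMPLE 1. Under (F), Talagrand's entropy bound for small balls [see Ledoux (1996), Chapter 7] gives $\varphi(r)=O(r^{-\nu})$. Thus, for every class satisfying our conditions, almost surely,

$$\Delta_n=O\Big((\log(1/h_n))^{-(2+\nu)/(2+2\nu)}+\sqrt{\frac{\log(1/h_n)}{nh_n}}+\frac{\log\log n}{\log(1/h_n)}\Big).$$

EXAMPLE 2. Let $\mathcal G$ consist of the indicators of rectangles in $I$, the setting of Stute (1984). Then $\|X\|$ is comparable to the supremum norm of the Brownian sheet. For $d=2$, Talagrand (1994b) showed that $\varphi(r)\asymp r^{-2}(\log(1/r))^3$. Hence, under the hypotheses of Theorem 1(b),

$$\Delta_n\asymp\frac{\log\log(1/h_n)}{(\log(1/h_n))^{2/3}}+\sqrt{\frac{\log(1/h_n)}{nh_n}}\qquad\text{a.s.}$$

For $d\ge3$, Theorem 1 reduces the rate to the small ball problem for the $d$-parameter sheet.

**4. Proofs.** Estimates are asserted for all sufficiently large $\lambda$ or $n$. The constants $c,C$ may change from line to line. In Section 4.1 they are absolute unless indicated. Afterwards they may depend on $\mathcal G$, $f$ and $J$.

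4.1. *Proof of Theorem* 3. Projecting onto finitely many independent functionals shows that $\varphi(r)/\log(1/r)\to\infty$ as $r\to0$. By (2.1), $m$ increases, $\rho$ decreases to $0$, and $m/\log\lambda\to\infty$.

Let $U$ be the unit ball of $B$. For $b\in H$, let $X(b)$ be the associated $N(0,|b|^2)$ variable. We view a functional $\xi\in B^*$ as an element of $H$, with $|\xi|^2=E\xi(X)^2$, and write $\|\xi\|_*$ for its dual norm. The dual unit ball $D$ is compact in $H$, and

$$\operatorname{dist}(x,tK)=\sup_{\xi\in D}\{\xi(x)-t|\xi|\}.\tag{4.1}$$

Fix a functional $\theta$ with $|\theta|=1$ and $\|\theta\|_*=1/\sigma$, and let $e\in K$ be the corresponding vector.

Put $\Psi_r(b)=\log E[e^{X(b)};\|X\|\le r]$. The Cameron–Martin formula reads

$$P\{\|X-b\|\le r\}=\exp(\Psi_r(b)-|b|^2/2).$$

The function $\Psi_r$ is even and convex, with minimum $-\varphi(r)$ at $0$. By log-concavity of Gaussian measures, $\Psi_r(b)-|b|^2/2$ is concave. Counting disjoint balls gives the bound of Kuelbs and Li (1993):

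$$\text{a subset of }tK\text{ with mutual }\|\cdot\|\text{-distances}>2r\text{ has at most }e^{\varphi(r)+t^2/2}\text{ points.}\tag{4.2}$$

FACT 1 [Lehec (2009)]. *Let* $F_1,F_2\ge0$ *on* $\mathbb R^k$ *satisfy* $F_1(x)F_2(y)\le e^{-\langle x,y\rangle}$. *If* $F_1$ *has barycenter* $0$, *then* $\int F_1\int F_2\le(2\pi)^k$.

FACT 2 [Artstein, Milman and Szarek (2004)]. *Let* $\mathsf N(A,A')$ *be the least number of translates of* $A'$ *covering* $A$. *For all* $t>0$,

$$\mathsf N(D,CtK)\le\mathsf N(K,tU)^C\qquad\text{and}\qquad\mathsf N(K,CtU)\le\mathsf N(D,tK)^C.$$

LEMMA 1. *Let* $A\subset\{x:\operatorname{dist}(x,tK)>r\}$ *be open and of positive measure, and let* $b=E[X\mid X\in A]\in H$. *Then*

$$P\{X\in A\}\le\exp(-t^2/2-\Psi_r(b)).$$

*In particular,*

$$P\{\operatorname{dist}(X,tK)>r\}\le\exp(\varphi(r)-t^2/2).\tag{4.3}$$

The centered case (4.3) is known in $\mathbb R^k$; see Fathi (2018).

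PROOF. Expand $X$ in an orthonormal basis of $H$. Let $X_k\in H_k$ be the $k$th partial sum, so that $X_k\to X$ a.s. Put

$$A_k=\{x\in H_k\cap A:P\{x+X-X_k\in A\}>1/2\}.$$

Since $A$ is open, martingale convergence gives $1_{A_k}(X_k)\to1_A(X)$ a.s. By the Cauchy–Schwarz inequality, the barycenters $b_k=E[X_k\mid X_k\in A_k]$ converge to $b$ in $H$.

If $x\in A_k$ and $y\in H_k\cap rU$, then $|x-y|>t$. So Fact 1 applies on $H_k$ to

$$F_1(x)=1_{A_k}(x+b_k)e^{-|x+b_k|^2/2},\qquad F_2(y)=1_{rU}(y)e^{-|y|^2/2+\langle b_k,y\rangle+t^2/2}.$$

It gives $P\{X_k\in A_k\}\,E[e^{X(b_k)};\|X_k\|\le r]\le e^{-t^2/2}$. Since $P\{\|X\|=r\}=0$, Fatou's lemma finishes the proof. For (4.3), note that a symmetric set has $b=0$. $\square$

LEMMA 2. *The functions* $r^\pm$ *are* $3\sigma$*-Lipschitz for large* $\lambda$. *Fix* $\delta>0$ *and put* $p_\pm=\exp(-\lambda^2/2\pm\delta m/2)$. *Then:*

(i) $P\{\operatorname{dist}(X,\lambda K)>r^++\delta\rho\}\le p_-$;

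(ii) $P\{\operatorname{dist}(X,\lambda K)\ge r^+-\delta\rho\}\ge p_+$;

(iii) $P\{\|X-\lambda\vartheta\|\le r^-+\delta\rho\}\ge p_+$ *for all* $\vartheta\in K$;

(iv) $P\{\|X-\lambda\vartheta\|<r^--\delta\rho\}\le p_-$ *for some* $\vartheta=\vartheta_\lambda\in K$.

PROOF. By Gaussian isoperimetry, a 1-Lipschitz function $F$ of $X$ has the law of $Q_F(\zeta)$, where $\zeta$ is standard normal and $Q_F$ is nondecreasing and $\sigma$-Lipschitz. Let $\bar\Phi$ be the normal tail, and define $x$ by $\bar\Phi(x)=e^{-\lambda^2/2}$. Then $x\sim\lambda$ and $dx/d\lambda\to1$. We have

$$r^+=Q_{\operatorname{dist}(\cdot,\lambda K)}(x),\qquad r^-=\max_{\vartheta\in K}Q_{\|\cdot-\lambda\vartheta\|}(-x),$$

where the maximum is attained by compactness. The Lipschitz bound follows. For (i)–(iv), put $t=\delta m/\lambda$, so that $\sigma t=\delta\rho$, and use $\bar\Phi(y+t)\le e^{-yt}\bar\Phi(y)$ at $y=x$ and $y=x-t$. $\square$

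4.1.1. *The covering radius.* For $r<\rho$ we have $\Psi_r(\lambda e)\le\lambda r/\sigma-\varphi(r)<0$. Hence $r^-\ge\rho$.

Next, choose $t\sim m/\lambda$ with $(\lambda-t)^2/2+m=\lambda^2/2$. For $\vartheta\in K$,

$$P\{\|X-\lambda\vartheta\|\le\rho+\sigma t\}\ge P\{\|X-(\lambda-t)\vartheta\|\le\rho\}\ge e^{-\lambda^2/2}.$$

Hence $r^-\le(2+o(1))\rho$.

4.1.2. *Covering dominates clustering.* Fix $0<\delta<1$, and put $r=r^-$ and $R=(1+\delta)r$. We first show that

$$\Psi_R(b)\ge-3\delta m\qquad\text{whenever }|b|\ge\lambda/(1+\delta).\tag{4.4}$$

By the definition of $r^-$, we have $\Psi_r\ge0$ on the sphere of radius $\lambda$. So every ray from $0$ contains a point $b$ with $|b|\le\lambda$ and $\Psi_r(b)=0$. The gradient $y=\nabla\Psi_r(b)$ is the barycenter of a law on $rU$, so $\|y\|\le r$. Concavity of $\Psi_r-|\cdot|^2/2$ gives

$$-\varphi(r)\le\Psi_r(b-y)\le-|y|^2/2,$$

whence $|y|^2\le2m$.

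Put $b'=b/(1+\delta)$. Use $RU\supset rU+\delta y$, the Cameron–Martin formula, and then convexity of $\Psi_r$ at $b$:

$$\Psi_R(b')\ge\delta\langle y,b'\rangle-\tfrac12\delta^2|y|^2+\Psi_r(b'-\delta y)\ge-(\delta+\tfrac12\delta^2)|y|^2\ge-3\delta m.$$

Since $\Psi_R$ is nondecreasing along rays, (4.4) follows.

Let $A=\{x:\operatorname{dist}(x,\lambda K)>R\}$. We split $A$ into pieces with large barycenters. If $X\in A$, then $\xi(X)>\lambda|\xi|+R$ for some $\xi\in D$.

If $|\xi|\le\delta\sigma/2$, then (4.1) gives $\operatorname{dist}(X,(\lambda+2m/\lambda)K)>R-\delta\rho\ge\rho$. By (4.3), this has probability at most $e^{-\lambda^2/2-m}$.

Otherwise $\xi(X)/|\xi|>\lambda$, and $\xi/|\xi|$ lies in a set $\Theta$ of unit vectors that is relatively compact in $H$, bounded in $B^*$ and independent of $\lambda$. Choose a $\delta/8$-net $\theta_1,\dots,\theta_p$ of $\Theta$. By Gaussian concentration, outside probability $e^{-\lambda^2}$,

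$$\sup\{(\theta'-\theta_j)(X):j\le p,\ \theta'\in\Theta,\ |\theta'-\theta_j|\le\delta/8\}\le\delta\lambda/4.$$

Then $X$ belongs to one of the open sets $A_j=A\cap\{\theta_j>(1-\delta/4)\lambda\}$. Their barycenters have norm at least $(1-\delta/4)\lambda\ge\lambda/(1+\delta)$. Lemma 1 and (4.4) now yield

$$P\{X\in A\}\le(p+2)\exp(-\lambda^2/2+3\delta m).$$

Comparing with Lemma 2(ii), applied with $8\delta$, we get $r^+\le(1+\delta)r^-+8\delta\rho$. Since $\delta$ is arbitrary and $\rho\le r^-$, this proves $r^+\le(1+o(1))r^-$.

4.1.3. *The lower bound for the clustering radius.* Put $L=\lambda/\sigma$ and $\mu=am$, where $a>0$ is a small absolute constant. Write $X=\zeta e+X'$, where $\zeta=\theta(X)$ is independent of $X'$. At least one of the following holds:

(A) $P\{\operatorname{dist}(X',\sqrt\mu K)>a\rho\}\ge1/2$;

(B) $D$ contains $\lceil e^\mu\rceil$ points at mutual $H$-distances at least $5\sqrt\mu/L$.

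Indeed, suppose both fail. Then $\operatorname{dist}(X,2\sqrt\mu K)\le a\rho$ with probability at least $1/4$. By Fact 2, $2\sqrt\mu K$ is covered by $e^{C\mu}$ balls of radius $C\mu/L=Ca\rho$. Anderson's inequality gives $\varphi((C+1)a\rho)\le Cam+\log4$, contradicting (2.1) for small $a$.

Put $y_\pm=\lambda\pm\mu/(4\lambda)$. For a functional $\xi$, write $\xi'=\xi-\xi(e)\theta$. Then $\xi'\perp\theta$, $\xi'(X)=\xi(X')$, $|\xi'|\le|\xi|$ and $\|\xi'\|_*\le2\|\xi\|_*$.

On the event in (A), there is a $\xi$ with $\xi(X')>\sqrt\mu|\xi|+a\rho\|\xi\|_*$. Normalize it so that the right side equals $\mu$. Then $|\xi|\le\sqrt\mu$ and $\|\xi\|_*\le L$. The functional $\eta=\lambda\theta+\xi'$ has $\|\eta\|_*\le3L$ and $\lambda|\eta|\le\lambda^2+\mu/2$. If also $\zeta\ge y_-$, then $\eta(X)-\lambda|\eta|\ge\mu/4$. Thus, by (4.1),

$$P\{\operatorname{dist}(X,\lambda K)\ge a\rho/12\}\ge\tfrac12\bar\Phi(y_-)>e^{-\lambda^2/2},$$

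because $\mu/\log\lambda\to\infty$.

In case (B), multiply the points by $L$. Their values at $e$ then lie in $[-\lambda,\lambda]$. We can therefore keep $k$ of them, $\xi_1,\dots,\xi_k$, with $e^\mu/(2\lambda+1)\le k\le2e^\mu$, whose values at $e$ lie in an interval of length $1$. Put

$$\eta_i=(\lambda^2-|\xi_i'|^2)^{1/2}\theta+\xi_i'.$$

Then $|\eta_i|=\lambda$, $\|\eta_i\|_*\le3L$ and $|\eta_i-\eta_j|\ge4\sqrt\mu$ for $i\ne j$. The variables $Y_i=\eta_i(X)/\lambda$ are standard normal. For $x\ge\lambda$, the conditional normal law gives

$$P\{Y_j\ge Y_i\mid Y_i=x\}\le e^{-|\eta_i-\eta_j|^2/8}\le e^{-2\mu}.$$

Summing over the index of the strict maximum, we obtain $P\{\max_iY_i>y_+\}\ge\frac k2\bar\Phi(y_+)>e^{-\lambda^2/2}$. On this event $\operatorname{dist}(X,\lambda K)\ge a\rho/12$ again.

In both cases $r^+\ge a\rho/12$, and Theorem 3 is proved. $\square$

4.2. *Estimates for Poisson processes.* From now on $X$ is white noise on $\mathcal G$, and $|\cdot|$ is the norm of $L_2(I)$. Fix $g_0\in\mathcal G$ with $|g_0|>0$, and put $\vartheta_0=g_0/|g_0|$. Let $\mathcal G_\lambda\ni g_0$ be a $\lambda^{-3}$-net of $\mathcal G$ with $q\le\lambda^C$ elements. Dudley's bound and Gaussian concentration give

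$$P\Big\{\sup_{|g-g'|\le\lambda^{-3}}|X(g)-X(g')|>1/\lambda\Big\}\le e^{-\lambda^2}.\tag{4.5}$$

*In this subsection* $\|\cdot\|$ *is the maximum over* $\mathcal G_\lambda$, and $D$ is the convex hull of $\pm\mathcal G_\lambda$. We identify linear functionals on the span of $D$ with elements of that span, and $K$ with its Euclidean unit ball. The numbers $m$ and $\rho$ still refer to $\mathcal G$. Since $\lambda\rho\to\infty$, (4.5) gives

$$P\{\|X\|\le\rho\}\ge e^{-m},\qquad P\{\|X\|\le\rho/2\}\le2e^{-m}.\tag{4.6}$$

Let $\mathcal N$ be a Poisson process of intensity $N$ on $I$, and put $\Pi(g)=N^{-1/2}(\int g\,d\mathcal N-N\int g)$. Assume that

$$\max(m,\lambda^3/\sqrt N)\le\mu=o(\lambda^2),\qquad r:=\mu/\lambda.$$

PROPOSITION 1. *There are constants* $A,a,\eta>0$ *such that:*

(i) $P\{\operatorname{dist}(\Pi,\lambda K)>Ar\}\le\exp(-\lambda^2/2-\mu)$;

(ii) $P\{\|\Pi-\lambda\vartheta\|\le Ar\}\ge\exp(-\lambda^2/2+\mu)$ *for all* $\vartheta\in K$;

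(iii) *if* $\lambda^3/\sqrt N\le\eta m$, *then* $P\{\|\Pi-\lambda\vartheta_0\|\le a\rho\}\le\exp(-\lambda^2/2-am)$.

We use Talagrand's concentration inequality in the form of Massart (2000), Theorem 4. It passes to Poisson processes by binomial approximation.

FACT 3. *Let* $S$ *be the supremum of the absolute values of compensated Poisson integrals whose integrands are bounded by* $b$ *and whose variances are at most* $v$. *For* $x>0$, *each of the inequalities*

$$S\le2ES+C(\sqrt{vx}+bx),\qquad S\ge\tfrac12ES-C(\sqrt{vx}+bx)$$

*fails with probability at most* $e^{-x}$. *Consequently,* $\log Ee^S\le C(ES+v+1)$ *if* $b$ *is below a small absolute constant.*

4.2.1. *Comparison with the Gaussian process.* Let $p_L(x)$ be the Euclidean projection of $x$ onto $LD$. The optimality condition for $p=p_L(x)$ is $\langle p,x-p\rangle=L\|x-p\|$. Therefore

$$V_L(x):=\max_{t\in LD}\{x(t)-|t|^2/2\}=L\|x-p\|+|p|^2/2.\tag{4.7}$$

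Also, $V_L(x)\le L\|x-b\|+|b|^2/2$ for every $b$.

LEMMA 3. *We have* $EV_\lambda(X/2)-o(\mu)\le EV_\lambda(\Pi)\le EV_\lambda(2X)+o(\mu)\le C\mu$.

PROOF. Let $T$ be the set of averages of $s$ elements of $\pm\lambda\mathcal G_\lambda$. Each $t\in\lambda D$ is the mean of a random $\hat t\in T$ with $E|\hat t|^2\le|t|^2+\lambda^2/s$. So restricting the maximum defining $V_\lambda$ to $T$ lowers it by at most $\lambda^2/(2s)$. With $\gamma=\sqrt N/(4\lambda)$, put

$$F(x)=\gamma^{-1}\log\sum_{t\in T}\exp(\gamma\{x(t)-|t|^2/2\}).$$

Then $|F-V_\lambda|\le\lambda^2/(2s)+s\log(2q)/\gamma$. For $s=\lceil\lambda^2/\sqrt{\mu\log\lambda}\rceil$, this is $o(\mu)$.

The Hessian $\nabla^2F(x)[j,j]$ is $\gamma$ times the variance of $j(t)$ under the Gibbs weights on $T$. A jump $j$ of $\Pi$ has $|j(t)|\le\lambda/\sqrt N$. Along the segment from $x$ to $x+j$, the weights, and hence the variance, change by factors between $e^{-1/2}$ and $e^{1/2}$. Thus

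$$\tfrac14\nabla^2F(x)[j,j]\le F(x+j)-F(x)-\nabla F(x)[j]\le\nabla^2F(x)[j,j].$$

Let $\Pi_u$ and $X_u$ be independent Lévy processes with laws $\Pi$ and $X$ at time $1$. They have the same covariance. Integrating the last display against the Lévy measure shows that their generators satisfy $0\le\frac12\mathcal L_XF\le\mathcal L_\Pi F\le2\mathcal L_XF$. The derivative of $u\mapsto EF(\Pi_u+\kappa X_{1-u})$ is the expectation of $(\mathcal L_\Pi-\kappa^2\mathcal L_X)F$. Taking $\kappa=1/2$ and $\kappa=2$ gives $EF(X/2)\le EF(\Pi)\le EF(2X)$.

Finally, let $\tau=\inf\{t:\operatorname{dist}(X,tK)\le\rho\}$. By (4.3), $E\tau^2\le2m+2$. Since $V_\lambda(2X)\le2\lambda\rho+2\tau^2$, the last bound follows. $\square$

In particular, for $\kappa\ge1$,

$$E\sup\{|\Pi(\xi)|:\xi\in D,\ |\xi|\le\kappa\sqrt\mu/\lambda\}\le C\kappa r.\tag{4.8}$$

4.2.2. *Changes of measure.* For $v$ in the span of $D$ with $\|v\|_\infty\le\sqrt N$, let $P_v$ be the law under which $\mathcal N$ has intensity $Ne^{v/\sqrt N}$. Then

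$$\frac{dP_v}{dP}=e^{\Pi(v)-\Lambda(v)},\qquad\Lambda(v)=\frac{|v|^2}2+O\Big(\frac{\|v\|_\infty|v|^2}{\sqrt N}\Big),\tag{4.9}$$

and $E_v\Pi(t)=\langle v,t\rangle+O(\|t\|_\infty|v|^2/\sqrt N)$.

We can pass from $P$ to $P_v$ by adding and deleting points. The added and the deleted points form Poisson processes of total mean at most $2\sqrt N|v|$. Apply Bernstein's inequality to each $g\in\mathcal G_\lambda$. This shows that the resulting process $\Pi^v$ satisfies, outside probability $4qe^{-x}$,

$$\|\Pi^v-\Pi-v\|\le C\Big(\frac{|v|^2}{\sqrt N}+\Big(\frac{|v|x}{\sqrt N}\Big)^{1/2}+\frac x{\sqrt N}\Big).\tag{4.10}$$

4.2.3. *Proof of Proposition* 1(i). We must bound $\Pi(\xi)-\lambda|\xi|$ over $\xi\in D$. Fix a large absolute constant $A_0$. By (4.8) and Fact 3 with $x=\lambda^2$, the supremum of $\Pi(\xi)$ over $|\xi|\le A_0\mu/\lambda^2$ is at most $CA_0r$, outside probability $e^{-\lambda^2}$.

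Split the remaining $\xi$ into layers $1/(2k)<|\xi|\le1/k$, where $k=1,2,4,\dots$ and $k\le\lambda^2/(A_0\mu)$. Let $T_k$ be the set of vectors $t=\lambda\xi/|\xi|$ from layer $k$. Then $T_k\subset2k\lambda D$ and $2k\lambda\le2\sqrt N/A_0$. Moreover,

$$\Pi(\xi)-\lambda|\xi|>Ar\quad\Longrightarrow\quad\Pi(t)>\lambda^2+Ak\mu.$$

By (4.2), $K$ is covered by $e^{2k\mu}$ balls of $\|\cdot\|$-radius $2\rho/\sqrt{k\mu}$. By Fact 2 and $\lambda\rho\le\mu$, the set $T_k$ is therefore covered by $e^{Ck\mu}$ Euclidean balls of radius $C\sqrt{k\mu}$, with centers in $T_k$.

Fix one such ball, with center $t_0$, and let $t\in T_k$ range over it. Since $|t|=|t_0|$, we have $\langle t_0,t-t_0\rangle\le0$. Hence

$$E_{t_0}\Pi(t-t_0)\le Ck\mu,\qquad\Lambda(t_0)\le\lambda^2/2+Ck\mu.$$

Let $S=\sup_t|\Pi(t-t_0)-E_{t_0}\Pi(t-t_0)|$. Under $P_{t_0}$ the intensity is at most $2N$. By superposition and Jensen's inequality, $E_{t_0}S$ is at most twice the corresponding expectation under $P$. The vectors $(t-t_0)/(4k\lambda)$ lie in $D$ and have norm at most $C\sqrt\mu/\lambda$. So (4.8) gives $E_{t_0}S\le Ck\mu$.

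The integrands in $S$ are bounded by $4/A_0$, and their variances by $Ck\mu$. Fact 3 gives $E_{t_0}e^S\le e^{Ck\mu}$. Consequently,

$$E\exp\Big(\sup_t\Pi(t)\Big)=e^{\Lambda(t_0)}E_{t_0}\exp\Big(\sup_t\Pi(t-t_0)\Big)\le\exp(\lambda^2/2+Ck\mu).$$

By Markov's inequality, layer $k$ contributes probability at most $\exp(-\lambda^2/2-(A-C)k\mu)$. Take $A$ large and sum over $k$. $\square$

4.2.4. *Proof of Proposition* 1(ii). By Lemma 3 and (4.7), with probability at least $1/2$, the process $\Pi$ lies within $Cr$ of $\lambda D\cap C\sqrt\mu K$. Cover this set using (4.2). We find a nonrandom $b\in\lambda D$ with $|b|\le C\sqrt\mu$ and

$$P\{\|\Pi-b\|\le C_1r\}\ge e^{-C_1\mu}.\tag{4.11}$$

Put $u=\lambda\vartheta$. Following the approach to shifted balls in Kuelbs, Li and Talagrand (1994), we replace $u$ by a nearby point of bounded dual norm. For large fixed $A$, we claim that there is an $L\ge\lambda/2$ such that $p=p_L(u)$ satisfies

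$$\|u-p\|\le Ar,\qquad|p|^2/2+ALr\le\lambda^2/2.\tag{4.12}$$

If the first inequality holds at $L=\lambda/2$, then so does the second, because $|p|\le\lambda/2$ and $\mu=o(\lambda^2)$. Otherwise choose $L>\lambda/2$, by continuity, so that $\|u-p\|=Ar$. Then use (4.7) and $V_L(u)\le\lambda^2/2$. This proves the claim. It also follows from (4.12) that $L\le\sqrt N/(2A)$.

Put $v=p-b$. Then $v\in3LD$, $|v|\le2\lambda$ and $\|v\|_\infty\le\sqrt N$. Apply (4.10) with $x=C_1\mu+\log(8q)$, and combine it with (4.11). The event $\mathcal E=\{\|\Pi-p\|\le C_2r\}$ then has

$$P_v(\mathcal E)\ge\tfrac12e^{-C_1\mu},$$

where $C_2$ does not depend on $A$. On $\mathcal E$, (4.9) gives

$$\Pi(v)-\Lambda(v)\le\langle v,p\rangle-|v|^2/2+C_3Lr\le|p|^2/2+C_3Lr.$$

Using (4.12) and $Lr\ge\mu/2$, we conclude that, for large $A$,

$$P(\mathcal E)\ge\tfrac12\exp(-\lambda^2/2+(A-C_3)Lr-C_1\mu)\ge\exp(-\lambda^2/2+\mu).$$

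On $\mathcal E$ we have $\|\Pi-u\|\le(A+C_2)r$. Renaming the constant proves (ii). $\square$

4.2.5. *Proof of Proposition* 1(iii). We first show that, when $\lambda^3/\sqrt N\le m$, there are constants $a_0,c_0>0$ such that

$$\sup_xP\{\|\Pi-x\|\le a_0\rho\}\le e^{-c_0m}.\tag{4.13}$$

Take $\mu=m$ and fix a small constant $\varepsilon>0$.

*Case* 1: $EV_\lambda(X/2)\le\varepsilon m$. By (4.7), with probability at least $1/2$, $X/2$ lies within $2\varepsilon m/\lambda\le\rho/8$ of the set $\lambda D\cap2\sqrt{\varepsilon m}K$. Let $b_1,\dots,b_k$ be a maximal $\rho/8$-separated subset of this set. Anderson's inequality and (4.6) give $k\ge e^m/4$.

Suppose that $p_0=P\{\|\Pi-x\|\le\rho/40\}\ge2e^{-m}$. For $v=b_i$ and deviation level $2m$, the right side of (4.10) is $o(\rho)$. So the disjoint events $\mathcal E_i=\{\|\Pi-x-b_i\|\le\rho/20\}$ satisfy $P_{b_i}(\mathcal E_i)\ge p_0/2$. By the Cauchy–Schwarz inequality,

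$$p_0^2/4\le P(\mathcal E_i)\,e^{\Lambda(2b_i)}\le P(\mathcal E_i)\,e^{C\varepsilon m}.$$

Summing over $i$ gives $p_0^2\le16e^{-m+C\varepsilon m}$. This proves (4.13) for small $\varepsilon$.

*Case* 2: $EV_\lambda(X/2)>\varepsilon m$. Lemma 3 gives $EV_\lambda(\Pi)\ge\varepsilon m/2$. Put

$$\omega(x)=\sup\{x(t):t\in\lambda D,\ |t|^2\le\varepsilon m\}.$$

Rescaling those $t$ with $|t|^2>\varepsilon m$ shows that $V_\lambda\le\omega+\omega^2/(2\varepsilon m)$. By Fact 3, $E\omega(\Pi)^2\le C((E\omega(\Pi))^2+\varepsilon m+1)$. It follows that $E\omega(\Pi)\ge c\varepsilon m$.

Let $\Pi'$ be an independent copy of $\Pi$. Jensen's inequality gives $E\omega(\Pi-\Pi')\ge c\varepsilon m$. The lower tail bound in Fact 3 then yields

$$P\{\omega(\Pi-\Pi')\le c\varepsilon m/4\}\le e^{-c'm}.$$

Since $\omega\le\lambda\|\cdot\|$ and $P\{\|\Pi-x\|\le s\}^2\le P\{\|\Pi-\Pi'\|\le2s\}$, we again obtain (4.13).

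Now put $v=\lambda\vartheta_0\in C\lambda D$. By (4.9),

$$P\{\|\Pi-v\|\le a\rho\}\le\exp(-\lambda^2/2+C(a+\eta)m)\,P_v\{\|\Pi-v\|\le a\rho\}.$$

Under $P_v$, $\mathcal N$ is the sum of a Poisson process of intensity $N/2$ and an independent one. Condition on the latter and apply (4.13) with $N/2$ in place of $N$. For small $a$ and $\eta$, the last probability is at most $e^{-c_0m}$. Decreasing $a$ and $\eta$ further proves (iii). $\square$

4.3. *Proofs of Theorems* 1 *and* 2. The norm $\|\cdot\|$ is again taken over $\mathcal G$. We often write $h=h_n$ and $\lambda=\lambda_n$, so that $e^{-\lambda^2/2}=h$ and $\lambda^2\le2\log n$. Put

$$Y_{n,z}=\lambda_nL_n(z,\cdot),\qquad\epsilon_n=1/\lambda_n+\lambda_n^2/\sqrt{nh_n},\qquad T_j(u)=\sum_{i\le j}\{u(Z_i)-Eu(Z)\}.$$

Let $\Pi_{n,z}$ be obtained from $Y_{n,z}$ by replacing the sample size with an independent Poisson variable $\eta_n$ of mean $n$, keeping the centering and the norming fixed.

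FACT 4 [Talagrand (1994a), Einmahl and Mason (2000), Giné and Guillou (2001)]. *Let* $\mathcal H$ *be a subclass of* $\mathcal F$ *or* $\mathcal F-\mathcal F$ *with* $\sup_{\mathcal H}Eu^2(Z)\le v\le1/2$. *For* $x\ge\log(1/v)$,

$$P^*\Big\{\max_{j\le n}\sup_{u\in\mathcal H}|T_j(u)|>C(\sqrt{nvx}+x)\Big\}\le Ce^{-x}.$$

FACT 5 [see Mason (2004), Fact 6]. *Consider an event determined by the observations that fall in a set of probability at most* $1/2$. *For large* $n$, *its probability with sample size* $n$ *is at most twice its probability with sample size* $\eta_n$.

4.3.1. *Reduction to Section* 4.2. Let $\Pi$ have intensity $N=nhf(z)$.

LEMMA 4. *Uniformly in* $z\in J$, *the processes* $\Pi_{n,z}$ *and* $\Pi$ *can be coupled so that, outside probability* $Ch^2$,

$$\sup_{|g-g'|\le\lambda^{-3}}|\Pi_{n,z}(g)-\Pi_{n,z}(g')|+\max_{g\in\mathcal G_\lambda}|\Pi_{n,z}(g)-\Pi(g)|\le C\epsilon_n.$$

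PROOF. Outside probability $h^2$, we have $|\eta_n-n|\le C\lambda\sqrt n\le n$. A Poissonized centered sum equals $T_{\eta_n}(u)+(\eta_n-n)Eu(Z)$, and here $Eu(Z)=O(h)$. Fact 4, with $v=Ch\lambda^{-6}$ and $x=\lambda^2$, therefore bounds the first term.

The points $h^{-1/d}(z-Z_i)$, $i\le\eta_n$, that fall in $I$ form a Poisson process of intensity $Nw$, where $w=1+O(h^{\alpha/d})$. Add and delete points to make the intensity $N$. Bernstein's inequality on $\mathcal G_\lambda$ bounds the second term by $C(\lambda h^{\alpha/(2d)}+\lambda^2/\sqrt N)$. $\square$

Elements of $\lambda K$ oscillate by at most $\lambda^{-2}$ over distances $\lambda^{-3}$. Hence Proposition 1 holds for $\Pi_{n,z}$ and the full norm, with errors $C\epsilon_n$ in the radii and $Ch^2$ in the probabilities.

4.3.2. *Blocking and Poissonization.* Put $\delta_k=\lambda_{n_k}^{-4/\alpha}$ and $n_{k+1}=n_k+\lceil\delta_kn_k\rceil$. At most $Ci^C$ of the $n_k$ lie in $[2^i,2^{i+1})$. By (H), for $n_k\le n<n_{k+1}$,

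$$1\le h_{n_k}/h_n\le1+2\delta_k,\qquad\lambda_n-\lambda_{n_k}=O(\delta_k).$$

Thus $m(\lambda_n)$, $\mu_n$ and $\epsilon_n$ vary by factors $1+o(1)$ within a block. Let $J_k\subset J$ be a $\delta_kh_{n_k}^{1/d}$-net of $J$ with at most $C\delta_k^{-d}/h_{n_k}$ points.

LEMMA 5. *With probability* 1, *for all large* $k$,

$$\max_{n_k\le n<n_{k+1}}\sup_{z\in J}\min_{z'\in J_k}\|Y_{n,z}-Y_{n_k,z'}\|\le C\epsilon_{n_k}.$$

PROOF. Here let $h$ and $\lambda$ refer to $n_k$, and let $z'$ be a nearest grid point to $z$. Put $u=g(h_n^{-1/d}(z-\cdot))$ and $u'=g(h^{-1/d}(z'-\cdot))$. Then

$$T_n(u)-T_{n_k}(u')=T_n(u-u')+(T_n-T_{n_k})(u').$$

By (G), $E(u-u')^2(Z)\le Ch\lambda^{-4}$. The second term involves at most $2\delta_kn_k$ summands, each of variance at most $Ch$. Apply Fact 4 with $x=\lambda^2$. Outside probability $Ch^2$, both terms are at most $C\sqrt{n_kh}\,\epsilon_{n_k}$, and $|T_{n_k}(u')|\le C\lambda\sqrt{n_kh}$, uniformly in $n,z,g$. The norming constants of $Y_{n,z}$ and $Y_{n_k,z'}$ have ratio $1+O(\lambda^{-4})$. Finally, $\sum_kh_{n_k}^2<\infty$ by (H). $\square$

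LEMMA 6. *There is a constant* $A_1$ *with the following property. Let* $y_n\ge A_1\log\log n$.

(i) *If* $\sup_zP\{\Pi_{n,z}\in\mathcal A_n\}\le he^{-y_n}$, *then almost surely, for large* $k$, *no* $Y_{n_k,z}$ *with* $z\in J_k$ *lies in* $\mathcal A_{n_k}$.

(ii) *If* $\inf_zP\{\Pi_{n,z}\in\mathcal A\}\ge he^{y_n}$ *for each* $\mathcal A$ *in a family of at most* $\exp(\lambda_n^5)$ *sets, then almost surely, for large* $n$, *each of these sets contains some* $Y_{n,z}$ *with* $z\in J$.

*Both statements may be restricted to subsequences.*

PROOF. In (i), Fact 5 bounds the probability of failure at stage $k$ by $C\delta_k^{-d}(\log n_k)^{-A_1}$. This is summable for large $A_1$.

For (ii), choose at least $c/h$ points $z\in J$ whose windows $z-h^{1/d}I$ are disjoint and have total probability at most $1/2$. The corresponding $\Pi_{n,z}$ are independent. By Fact 5, the probability of failure is at most $2\exp(\lambda_n^5-c(\log n)^{A_1})$, which is summable. $\square$

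By (4.2), $K$ has a $\lambda^{-2}$-net for $\|\cdot\|$ with at most $\exp(C\lambda^4)$ points. So Lemma 6(ii) applies simultaneously to balls centered at the points of the corresponding $1/\lambda$-net of $\lambda K$.

4.3.3. *Proof of Theorem* 1. For (a), take $\mu=A_2(\mu_n+\log\log n)$, with $A_2$ a large constant. Then $\mu=o(\lambda^2)$ by (H), and $\epsilon_n=O(\mu/\lambda)$. Proposition 1(i) and Lemmas 4, 5 and 6(i) give $\lambda\Delta_n^+=O(\mu/\lambda)$. Proposition 1(ii) and Lemmas 4 and 6(ii) give $\lambda\Delta_n^-=O(\mu/\lambda)$.

For (b), put $\kappa_n=\lambda_n^3/(m(\lambda_n)\sqrt{nh_n})$ and fix a small $\kappa>0$. On blocks with $\kappa_{n_k}\le2\kappa$, we have $m\asymp\mu_n$ and $\epsilon_n\le(C\kappa+o(1))\rho$. Proposition 1(iii) and Lemmas 4, 5 and 6(i) show that eventually, throughout these blocks,

$$\inf_{z\in J}\|Y_{n,z}-\lambda_n\vartheta_0\|\ge a\rho/2.$$

Thus $\lambda_n^2\Delta_n^-\ge c\mu_n$ there.

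All other large $n$ satisfy $\kappa_n\ge\kappa$, so that $\lambda^3/\sqrt N\asymp\mu_n$. Choose $g\in\pm\mathcal G$ with $\int g^3>0$. With $w$ as in Lemma 4, put $s^2=\int g^2w$ and $\tau=\int g^3w$. For $t=O(\lambda)$, the cumulant generating function of $\Pi_{n,z}(g)$ is

$$\frac{t^2s^2}2+\frac{t^3\tau}{6\sqrt N}+O(\lambda^4/N).$$

Its Legendre transform at $y=\lambda|g|+a_1\lambda^2/\sqrt N$ is therefore

$$\frac{y^2}{2s^2}-\frac{\tau y^3}{6s^6\sqrt N}+O(\lambda^4/N)\le\frac{\lambda^2}2-\frac{c\lambda^3}{\sqrt N}+o(1),$$

provided that $a_1>0$ is small. Tilt the law so that its mean is $y$. The Berry–Esseen error is $O(N^{-1/2})=o(1/\lambda)$, so the tilted law gives mass at least $c/\lambda$ to $[y,y+1/\lambda]$. Consequently,

$$P\{\Pi_{n,z}(g)\ge y\}\ge c\lambda^{-1}h\exp(c\lambda^3/\sqrt N).$$

On this event, $\operatorname{dist}(\Pi_{n,z},\lambda K)\ge c\lambda^2/\sqrt{nh}$. Lemma 6(ii) gives $\lambda_n^2\Delta_n^+\ge c\mu_n$ for all large $n$ of this kind. Part (b) follows. $\square$

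4.3.4. *Proof of Theorem* 2. We need one further result.

FACT 6 [Zaitsev (1987); see Mason (2004), Fact 3]. *Let* $P_1$ *be an infinitely divisible law on* $\mathbb R^q$ *whose Lévy measure is carried by the Euclidean ball of radius* $b$. *Let* $P_2$ *be the Gaussian law with the same mean and covariance. For Borel* $A$ *and its* $t$*-neighborhood* $A^t$,

$$P_1(A)\le P_2(A^t)+Cq^2\exp(-t/(Cq^2b)),$$

*and the same holds with* $P_1$ *and* $P_2$ *interchanged.*

Apply this to $\Pi$ and $X$ on $\mathcal G_\lambda$, with $b=\sqrt{q/N}$ and $t=1/\lambda$. Since $N$ exceeds every power of $\lambda$, the error is at most $h^2$. Also, $\epsilon_n=O(1/\lambda)=o(\rho)$. By (4.5) and Lemma 4, the four bounds of Lemma 2 hold for $\Pi_{n,z}$, with errors $o(\rho)$ in the radii and $Ch^2$ in the probabilities.

Since $m/\log\log n\to\infty$, Lemma 6(i) applies to bounds (i) and (iv), and Lemma 6(ii) applies to bounds (ii) and (iii). Lemma 5 and the Lipschitz continuity of $r^\pm$ fill in the blocks. Letting $\delta$ decrease to $0$ along a sequence, we obtain

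$$\lambda_n\Delta_n^\pm=r^\pm(\lambda_n)+o(\rho(\lambda_n))\qquad\text{a.s.}\tag{4.14}$$

Theorem 3 completes the proof. $\square$

4.4. *Proof of Corollary* 1. Take $\mathcal G=\{1_{[-s,0)}:0\le s\le1\}$. Then $X$ is a Wiener process $W$, $\sigma=1$ and $\varphi(r)\sim\pi^2/(8r^2)$. Hence $m\asymp\lambda^{2/3}$ and $\rho\asymp\lambda^{-1/3}$. The hypotheses give $\epsilon_n=o(\rho)$ and $m/\log\log n\to\infty$.

Lemmas 4–6 apply with $J$ replaced by $[0,1-h_n]$, because all windows lie in $[0,1]$. In place of Fact 6, use the approximation of Komlós, Major and Tusnády (1976) for the Poisson process. Outside probability $Ch^2$, its error is $C(\log N+\lambda^2)/\sqrt N=o(\rho)$. Thus (4.14) holds, and Theorem 3 gives $\Delta_n\sim r^-(\lambda_n)/\lambda_n$. It remains to prove that

$$\lambda\,r^-(\lambda)^3\to\beta.\tag{4.15}$$

4.4.1. *Lower bound.* Let $v\ne0$ be continuous with $\int\ell(v)>0$. Define $F\in H$ by $F'(t)=\int_t^1v$. Put $b=|F|$, $r=(b/\lambda)^{1/3}$ and $T=r^{-2}$. Integration by parts and Brownian scaling give

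$$\Psi_r(\lambda F/b)=\log E\Big[\exp\Big(\int_0^Tv(t/T)W_t\,dt\Big);\ \sup_{t\le T}|W_t|\le1\Big].$$

Approximate $v$ uniformly by step functions. For a constant value $v$, the killed Feynman–Kac semigroup has $L_2$ norm $e^{-t\ell(v)}$. Hence the right side is at most $-T\int\ell(v)+o(T)<0$. So $r^-\ge r$, and the lower limit in (4.15) is at least $\beta$. In particular, $\beta<\infty$ by Theorem 3.

4.4.2. *Upper bound.* Let $\psi_v$ be the positive normalized ground state belonging to $\ell(v)$. By standard perturbation theory, $u(v)=-\ell'(v)=\int x\psi_v^2$ is an increasing diffeomorphism from $\mathbb R$ onto $(-1,1)$. Define the convex function $\mathcal J$ by

$$\mathcal J(u(v))=\ell(v)+vu(v)=\tfrac12\int(\psi_v')^2.$$

Then $\mathcal J'(u(v))=v$. Hardy's and Jensen's inequalities give $\mathcal J(u)\ge1/(8(1-|u|)^2)$.

Fix $b>\beta$ and $\Phi\in K$. We claim that there is a $\theta>0$ with

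$$\theta\|\Phi\|<1\qquad\text{and}\qquad\int_0^1\mathcal J(\theta\Phi)<\theta b.\tag{4.16}$$

This is clear if $\Phi=0$. Otherwise, since $\Phi$ is $1/2$-Hölder, the integral tends to infinity as $\theta\uparrow1/\|\Phi\|$. Its derivative in $\theta$ vanishes at $0$, and so equals some $b'\in(\beta,b)$ at some $\theta$. Put $v=\mathcal J'(\theta\Phi)$ and define $F$ from $v$ as above. Then $|F|\ge\int v\Phi=b'>\beta$. By the definition of $\beta$,

$$0\ge\int\ell(v)=\int\mathcal J(\theta\Phi)-\theta b',$$

which proves (4.16).

Let $\varepsilon>0$ be small. For large $T$ we construct a law $Q$ on paths $[0,T]\to[-1,1]$ with two properties:

- its mean path is uniformly within $\varepsilon$ of $\theta\Phi(\cdot/T)$;
- its entropy relative to Wiener measure satisfies $\operatorname{Ent}(Q)\le T(\int\mathcal J(\theta\Phi)+\varepsilon)$.

Divide $[0,T]$ into $p$ equal intervals $[t_{j-1},t_j]$. Put $v_j=\mathcal J'(\theta\Phi((j-1)/p))$ and $\psi_j=\psi_{v_j}$. Starting from $0$, run on the $j$th interval the diffusion with drift $\psi_j'/\psi_j$. This diffusion has invariant density $\psi_j^2$ and a spectral gap.

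By induction on $j$, as $T\to\infty$, the law at any fixed positive fraction of the $j$th interval converges to $\psi_j^2$ in total variation. For $j\ge2$, its $L_1$ distance from $\psi_j^2$ is at most $\|\psi_{j-1}^2-\psi_j^2\|_1+o(1)$ throughout the interval. On the first interval the mean is zero, since $v_1=0$. The first property follows for large fixed $p$.

On paths confined to $(-1,1)$, the density of $Q$ is

$$\prod_{j=1}^p\frac{\psi_j(W_{t_j})}{\psi_j(W_{t_{j-1}})}\exp\int_{t_{j-1}}^{t_j}\{v_jW_t+\ell(v_j)\}\,dt.$$

The ratios $\psi_j/\psi_{j+1}$ are bounded, because the zeros at $\pm1$ are simple. Hence $\operatorname{Ent}(Q)\le(T/p)\sum_j\mathcal J(u(v_j))+o(T)$. The second property follows for large $p$.

Now take $s=(b/\lambda)^{1/3}$ and $T=s^{-2}$. Rescale $Q$ to a process $Y$ on $[0,1]$. Then $\|Y\|\le s$, and its mean $y\in H$ satisfies $\|y-s\theta\Phi\|\le\varepsilon s$. Let $\vartheta\in K$ satisfy $\theta\|\vartheta-\Phi\|\le\varepsilon$. The process

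$$y-Y+(\lambda-s\theta)\vartheta$$

lies within $(1+2\varepsilon)s$ of $\lambda\vartheta$. By the Cameron–Martin formula, its relative entropy is

$$\operatorname{Ent}(Q)-|y|^2/2+(\lambda-s\theta)^2|\vartheta|^2/2.$$

A set carrying a law of relative entropy $E$ has Wiener measure at least $e^{-E}$. Since $\lambda s=bT$, we obtain

$$\log P\{\|W-\lambda\vartheta\|\le(1+2\varepsilon)s\}\ge-\frac{\lambda^2}2+T\Big(\theta b-\int\mathcal J(\theta\Phi)-\varepsilon\Big)-o(1).$$

By (4.16), the right side exceeds $-\lambda^2/2$ when $\varepsilon$ is small. Finitely many such neighborhoods of points $\Phi$ cover the compact set $K$, and each $\varepsilon$ may be taken below any prescribed level. Hence $\limsup\lambda\,r^-(\lambda)^3\le b$, which proves (4.15). Since $\lambda_n^{-4/3}=4^{-1/3}(\log(1/h_n))^{-2/3}$, Corollary 1 follows. $\square$
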